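\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}

\title{\vspace{-4em}\huge Periods of type one generalized Calabi--Yaus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
We give a short proof of the structure theorem of Bailey, Cavalcanti and Gualtieri for compact type one generalized Calabi--Yau manifolds. The main observation is that the period group of the defining 1-form is the preimage of a symplectic leaf under a continuous map from the complex plane. A compact leaf therefore forces this group to be closed, and the fibration by the leaves is obtained by integrating the 1-form. We also reduce the converse, that symplectic fibrations over the 2-torus carry such structures, to a one-line computation.
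\end{abstract}

\section*{Introduction}

Generalized complex geometry, developed by Hitchin \cite{Hitchin} and Gualtieri \cite{Gualtieri}, describes complex and symplectic manifolds in the common language of pure spinors. A generalized Calabi--Yau structure of type one is given by a closed spinor whose lowest term is a complex 1-form $\Omega$. The kernel of $\Omega$ is a symplectic foliation of codimension two. Such structures arise on the type change loci of stable generalized complex manifolds \cite{CG}.

Bailey, Cavalcanti and Gualtieri \cite{BCG} showed that a compact connected manifold with such a structure fibers over $T^2$, that one compact leaf makes the foliation itself a fibration over $T^2$, and that a vanishing twisting class yields a symplectic fibration. The first statement comes from Tischler's approximation argument \cite{Tischler}, as Hitchin had noted in dimension four \cite[\S4.4]{Hitchin}. Most of the work lies in the second, which is proved twice in \cite{BCG}. One proof invokes Brunella's global stability theorem \cite{Brunella}. The other, like that of Guillemin, Miranda and Pires in codimension one \cite{GMP}, uses transverse flows to build a product neighbourhood of the compact leaf, spreads it by an open and closed argument, forms the leaf space and then identifies that surface. The second statement also follows from Fedida's structure theorem for Lie foliations \cite{Fedida}.

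We keep the transverse flows but apply them to a single path, which an explicit formula pushes into a leaf. This exhibits the period group $\Lambda\subset\C$ of $\Omega$ as the preimage of a leaf under a continuous map. If the leaf is compact, then $\Lambda$ is closed and the required fibration is $\int\Omega:M\to\C/\Lambda$. The proof needs no stability theorem, holonomy, local model, covering space or construction of a leaf space, and one lemma supplies the fibration in all three parts of the theorem. In the last section we prove the converse result of \cite{BCG} without choosing a connection or decomposing the exterior derivative.

\section{Periods and topology of type one structures}

\subsection{The period group of a generalized Calabi--Yau structure}

\begin{definition}
Let $H$ be a closed real 3-form on $M^{2n}$. A {\it type one generalized Calabi--Yau structure} on $(M,H)$ is given by a complex form $\rho$ which satisfies $d^H\rho:=d\rho+H\wedge\rho=0$ and can be written at each point as $\rho=e^{B+i\omega}\wedge\Omega$, with $B,\omega$ real 2-forms, $\Omega$ a complex 1-form and
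\begin{equation}\label{eq:nondeg}
\Omega\wedge\ol\Omega\wedge\omega^{n-1}\neq0.
\end{equation}
\end{definition}

The form $\Omega$ is the lowest component of $\rho$, so it is globally defined and closed. Condition \eqref{eq:nondeg} says that $\Omega:T_pM\to\C$ is onto and that $\omega$ is nondegenerate on its kernel. The {\it symplectic leaves} are the leaves of the foliation $\ker\Omega$. The structure is called {\it proper} when they are all proper submanifolds.

The form $B+i\omega$ is determined up to the differential ideal $\mathcal I$ generated by $\Omega$. We always choose it globally: if $\rho_3$ is the degree three component of $\rho$ and $\Omega(X)=1$, then $\iota_X\rho_3$ is one such choice. The equation $d^H\rho=0$ places $H+d(B+i\omega)$ in $\mathcal I$, and its class in $H^3(\mathcal I)$ is the {\it twisting class} of \cite{BCG}. By definition, this class vanishes precisely when $B+i\omega$ can be chosen so that
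\begin{equation}\label{eq:untwisted}
H+dB=0,\qquad d\omega=0.
\end{equation}

For the rest of this subsection, $M$ is compact and connected and $\Omega$ is any closed complex 1-form with $\Omega\wedge\ol\Omega$ nowhere zero. Leaves are those of $\ker\Omega$, and paths are piecewise smooth.

\begin{definition}
The {\it period group} $\Lambda\subset\C$ is the group of integrals of $\Omega$ over loops in $M$.
\end{definition}

Choose real vector fields $X,Y$ with $\Omega(X)=1$ and $\Omega(Y)=i$. Their flows are complete and, by Cartan's formula, preserve $\Omega$. Define
$$\Phi:\C\times M\to M,\qquad \Phi_z(p)=e^{xX}\big(e^{yY}(p)\big),\quad z=x+iy.$$
Each $\Phi_z$ preserves $\Omega$, and $\Omega$ takes the values $1$ and $i$ on $\partial_x\Phi=X$ and $\partial_y\Phi=(e^{xX})_*Y$. In other words,
\begin{equation}\label{eq:flow}
\Phi^*\Omega=dz+\Omega.
\end{equation}
We do not need the two flows to commute.

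\begin{lemma}\label{lem:path}
There is a path $\gamma$ from $p$ to $q$ with $\int_\gamma\Omega=z$ if and only if $\Phi_z(p)$ lies on the leaf through $q$.
\end{lemma}

\begin{proof}
Given such a path $\gamma:[0,1]\to M$, set
$$\sigma(t)=\Phi_{w(t)}(\gamma(t)),\qquad w(t)=\int_t^1\Omega(\dot\gamma(s))\,ds.$$
Then $\sigma$ runs from $\Phi_z(p)$ to $q$. By \eqref{eq:flow} we have $\Omega(\dot\sigma)=\dot w+\Omega(\dot\gamma)=0$, so $\sigma$ stays in one leaf. Conversely, $\Omega$ has integral $z$ along $t\mapsto\Phi_{tz}(p)$, $0\le t\le1$, and continuing to $q$ inside a leaf adds nothing to the integral.
\end{proof}

\begin{lemma}\label{lem:torus}
If $\Lambda$ is closed in $\C$, then $\C/\Lambda$ is a 2-torus and, for any $p_0\in M$,
$$\pi:M\to\C/\Lambda,\qquad\pi(p)=\int_{p_0}^p\Omega,$$
is a surjective submersion whose fibers are the leaves.
\end{lemma}

\begin{proof}
The group $\Lambda$ is countable, being a quotient of $H_1(M;\Z)$. A closed subgroup of $\R^2$ is discrete or contains a line, so $\Lambda$ is discrete and $\C/\Lambda$ is a plane, a cylinder or a torus. Since $\pi^*dz=\Omega$, the map $\pi$ is a submersion. Its image is open and compact, so $\pi$ is onto and $\C/\Lambda$ is a torus.

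Adding a loop to a path changes its integral by an arbitrary element of $\Lambda$. Hence $\pi(p)=\pi(q)$ exactly when some path from $p$ to $q$ has integral zero. By Lemma \ref{lem:path} with $z=0$, this means that $p$ and $q$ lie on the same leaf.
\end{proof}

\subsection{Topological consequences}

We can now prove \cite[Theorem 1.9]{BCG}. The argument also shows that the fibers may be taken connected.

\begin{theorem}[Bailey--Cavalcanti--Gualtieri]\label{theo:main}
Suppose that $(M^{2n},H)$ is compact and connected and carries a type one generalized Calabi--Yau structure.
\begin{enumerate}
\item The manifold $M$ admits a submersion $\pi$ onto $T^2$.
\item If some symplectic leaf is compact, then the structure is proper, and one can take for $\pi$ a map whose fibers are exactly the symplectic leaves.
\item If the twisting class is zero, then the structure deforms to a proper one and $\pi$ is a symplectic fibration for some symplectic form on $M$. Moreover, $abc^{n-1}\neq0$ for some $a,b\in H^1(M;\R)$ and $c\in H^2(M;\R)$, and $b_i(M)\geq2$ whenever $0<i<2n$.
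\end{enumerate}
\end{theorem}

\begin{proof}
Write the structure as $\rho=e^{B+i\omega}\wedge\Omega$, with $B$ and $\omega$ satisfying \eqref{eq:untwisted} if the twisting class is zero.

{\it 1.} Following Tischler, take closed real 1-forms $\theta_1,\dots,\theta_r$ with integer periods whose classes span $H^1(M;\R)$, and write $\Omega=df+\sum\lambda_j\theta_j$ with $\lambda_j\in\C$. Put $\Omega'=df+\sum\lambda_j'\theta_j$, where $\lambda'_j\in\Q+i\Q$. Since $M$ is compact, we can take the $\lambda_j'$ so close to the $\lambda_j$ that every form
$$\Omega_t=(1-t)\Omega+t\Omega',\qquad0\leq t\leq1,$$
satisfies \eqref{eq:nondeg}. The period group of $\Omega'$ lies in $\frac1N(\Z+i\Z)$ for some integer $N$, so it is closed. Lemma \ref{lem:torus}, applied to $\Omega'$, gives $\pi$.

{\it 2.} Let $F$ be a compact leaf and $p\in F$. Lemma \ref{lem:path} with $q=p$ says that
\begin{equation}\label{eq:periods}
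\Lambda=\{z\in\C:\Phi_z(p)\in F\}.
\end{equation}
Thus $\Lambda$ is closed and Lemma \ref{lem:torus} applies to $\Omega$ itself. The leaves are the fibers of the resulting submersion, so the structure is proper. In this case we take $\Omega'=\Omega$ below.

{\it 3.} By \eqref{eq:untwisted}, the forms $e^{B+i\omega}\wedge\Omega_t$ are $d^H$-closed, so they form a path of type one generalized Calabi--Yau structures starting at $\rho$. The last one is proper, because its leaves are the fibers of $\pi$.

Write $\Omega'=\alpha+i\beta$ with $\alpha,\beta$ real. By \eqref{eq:nondeg}, $\alpha\wedge\beta\wedge\omega^{n-1}$ is a volume form. As in Thurston's construction \cite{Thurston}, the identity
$$(\omega+K\alpha\wedge\beta)^n=\omega^n+nK\,\alpha\wedge\beta\wedge\omega^{n-1}$$
shows that the closed form $\omega+K\alpha\wedge\beta$ is symplectic for a large constant $K$. On each fiber it agrees with $\omega$, which is nondegenerate there. To obtain symplectic local trivializations, construct $\Phi$ for $\Omega'$ with $X$ and $Y$ $\omega$-orthogonal to the fibers. Then $\mathcal L_X\omega=d\iota_X\omega$ and $\mathcal L_Y\omega=d\iota_Y\omega$ restrict to zero on every fiber, so $\Phi_z$ maps $\pi^{-1}(u)$ symplectomorphically onto $\pi^{-1}(u+z)$. Letting $z$ range over a small disc trivializes $\pi$ near $u$.

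Finally, $a=[\alpha]$, $b=[\beta]$ and $c=[\omega]$ satisfy $abc^{n-1}\neq0$, since this class contains a volume form. For $0\leq k\leq n-1$, the classes $ac^k,bc^k\in H^{2k+1}$ are independent, as one sees on multiplying a linear relation by $bc^{n-1-k}$ and by $ac^{n-1-k}$. For $1\leq k\leq n-1$, the nonzero classes $c^k,abc^{k-1}\in H^{2k}$ are independent, because multiplication by $abc^{n-1-k}$ kills the second but not the first. This covers all degrees $0<i<2n$.
\end{proof}

\begin{remark}
The content of the two lemmas belongs to classical foliation theory. For one real closed form, the description of the periods as the return times of a leaf under a transverse flow is standard \cite[Chapter 9]{CC}, and \eqref{eq:periods} is modelled on it. For a Lie foliation of a compact manifold, with simply connected group $G$ and holonomy group $\Gamma$, Fedida's theorem says that the leaf closures are the fibers of a fibration over $\ol\Gamma\backslash G$; see \cite{Fedida} or \cite[\S2]{Tavares}. Our case is $G=\C$ and $\Gamma=\Lambda$. The usual proof lifts the foliation to a cover, shows that the developing map is a fiber bundle with connected fibers, and descends again. The formula for $\sigma$ in Lemma \ref{lem:path} takes the place of these steps.
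\end{remark}

\begin{remark}
The constant $K$ has to depend on $\omega$. For instance, on $T^4$ with $\Omega=dx+i\,dy$ and $\omega=dx\wedge dy+du\wedge dv$, the form $\omega+\frac1{2i}\Omega\wedge\ol\Omega$ written in \cite{BCG} equals $du\wedge dv$, which is degenerate.
\end{remark}

\section{Closed spinors from symplectic fibrations}

We turn to the partial converse of Theorem \ref{theo:main}, which is \cite[Theorem 2.1]{BCG}. Here a symplectic fibration is a smooth bundle with symplectic fiber $(F,\omega_F)$ whose transition maps preserve $\omega_F$.

\begin{theorem}[Bailey--Cavalcanti--Gualtieri]\label{theo:converse}
The total space of a symplectic fibration $\pi:M\to T^2$ carries a proper type one generalized Calabi--Yau structure with $H=0$, whose symplectic leaves are the connected components of the fibers.
\end{theorem}

\begin{proof}
Identify $T^2$ with $\C/(\Z+i\Z)$ and put $\Omega=\pi^*dz$. Take finitely many symplectic trivializations $\pi^{-1}(U_j)\cong U_j\times F$ covering $M$, and let $\omega_j$ be the pullback of $\omega_F$ to $\pi^{-1}(U_j)$. These forms are closed and agree on the fibers. Take a partition of unity $\{\psi_j\}$ subordinate to $\{U_j\}$, regard it as a family of functions on $M$, and set
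$$\omega=\sum_j\psi_j\omega_j,\qquad\rho=e^{i\omega}\wedge\Omega.$$
On each fiber $\omega$ is the given symplectic form, so \eqref{eq:nondeg} holds. The product of $\Omega\wedge\ol\Omega$ with a form depends only on the restriction of that form to the fibers. Hence
$$\Omega\wedge d\omega=\sum_j\frac{\partial\psi_j}{\partial\bar z}\,\Omega\wedge\ol\Omega\wedge\omega_j=\frac{\partial}{\partial\bar z}\Big(\sum_j\psi_j\Big)\,\Omega\wedge\ol\Omega\wedge\omega=0,$$
and so $d\rho=0$. As $\ker\Omega=\ker\pi_*$, the leaves are the components of the fibers, and these are proper submanifolds.
\end{proof}

\begin{remark}
Patching fiberwise forms by a partition of unity on the base goes back to Thurston \cite{Thurston} and was brought to generalized complex geometry by Cavalcanti \cite{Cavalcanti}. The obstructions over a general complex base were determined by Bailey \cite{Bailey}. The proof in \cite{BCG} chooses a connection, splits $d$ into four components and patches local complex correction terms. For the same trivializations and partition of unity, the complex 2-form obtained there agrees with our real form $\omega$ modulo $\mathcal I$. The spinor is therefore the same, and the simplification lies in how it is written and shown to be closed.
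\end{remark}

\end{document}
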